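\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\bl}{\overline{\lambda}}
\newcommand{\tu}{\mathtt{u}}
\newcommand{\tm}{\mathtt{m}}
\newcommand{\tR}{\mathtt{R}}
\newcommand{\tB}{\mathtt{B}}

\title[On Spatial Matchings]{On Spatial Matchings: The Product Form
  without Time Reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  In this paper, we give a short proof of Manjrekar's product form
  theorem for the first-in-first-match process of impatient red and
  blue particles on a compact space. The theorem is proved in its full
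  form, for the detailed process that also records departed particles.
  Once the entries of a state are given ages, the only non-trivial
  balance equation becomes
  $\int_0^a\mu e^{-\mu s}\,ds+e^{-\mu a}=1$. No reversed process and no
  induction are needed.

  We also give short proofs of the two results that accompany the
  product form: the FKG lattice property of the steady state, and the
  existence of a stationary regime on $\R^d$.
\end{abstract}
\maketitle

\section{Introduction}

Let $(D,d)$ be a metric space carrying a non-zero Radon measure
$\lambda$. Until Section~\ref{sec:eucl}, $D$ is compact. Red and blue
particles arrive in $D$ as two independent Poisson processes, each of
intensity $\lambda$ per unit time. Two particles are \emph{compatible}
if their colors differ and their distance is less than $1$. A newcomer
that finds compatible particles waiting is matched with the oldest of
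them, and the two leave. Any other newcomer starts to wait, and abandons
the system if it is still unmatched when its \emph{patience} expires.
Patiences are independent and exponential with rate $\mu>0$. The list
$\eta_t$ of particles waiting at time $t$, oldest first, is the
first-in-first-match (FIFM) process introduced by Manjrekar \cite{M}.

The main theorem of \cite{M} (Theorem~2.3 there, and
Theorem~\ref{thm:main} below) is a product formula for the steady state
of a refinement of $\eta_t$, called the backward detailed process. Our
purpose is to prove it as directly as possible.

\subsection{Motivation and previous work}

Detailed processes were introduced for first-come-first-served bipartite
matching by Adan, Bu\v{s}i\'c, Mairesse and Weiss \cite{ABMW}. They
exchange the positions of matched items, identify the time reversal of
the resulting chain, and apply Kelly's lemma. The same scheme has been
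used for general graphs \cite{MBM}, multigraphs \cite{BMMR} and directed
matching \cite{W}. It is also the scheme of \cite{M}, where impatience
and the continuum make it laborious. A forward detailed process has to
be constructed, its jumps involve sampling a random stretch of the
future, and the two generators are then compared term by term.

For the plain list $\eta_t$ with finitely many types, a shorter route is
known. Comte \cite{C} observed that such a matching model is an
order-independent loss queue \cite{BKK,BK}, and noted that abandonments
can be allowed. The product form of these queues is verified through
partial balance, by induction on the length of the list; see the survey
of Gardner and Righter \cite{GR}. This is the closest precedent for our
proof. It does not cover the detailed process, which is not an
order-independent queue, since a match overwrites an entry and can erase
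a whole prefix.

Like those authors, we check balance directly. The point is that this
check is easier for the detailed process than for the plain one. The
last entry of a detailed state names the particle that has just left,
and there is at most one place in the list where that particle can have
been matched. We write the product form as an integral over ages, in the
spirit of the classical method of supplementary variables. All
abandonments behind that place then contribute a factor $1-e^{-\mu a}$,
and the place itself contributes $e^{-\mu a}$. The individual terms of
this sum occur in \cite{M} as jump probabilities of the forward process,
which we never need to define. From \cite{M} we take the statements, the
detailed process and the geometric summation \eqref{eq:marginal}. None
of its results is assumed.

The FKG lattice property is obtained in \cite{M} from a lattice path
identity, a randomization and the FKG inequality on a discrete cube. We
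deduce it from a one-line recursion by taking a smallest counterexample.
The ratios used in that argument are familiar elsewhere, as the
proportional value of a cooperative game \cite{O,F} and as balanced fair
service rates \cite{BP}. A related result, for supermodular instead of
submodular games, is Feldman's theorem that the proportional value lies
in the core \cite{F}.

On $\R^d$, the construction in \cite{M} follows \cite{BMN} and estimates
the density of discrepancies between two coupled processes. We add
particles one at a time, so that there is only one discrepancy to
follow. That an extra item causes a single chain of changes is a known
feature of such matchings; see \cite[Section~3]{ABMW} and \cite{MBM2}.

Section~\ref{sec:compact} defines the detailed process. The main theorem
is proved in Sections~\ref{sec:unique} and~\ref{sec:product}.
Section~\ref{sec:fkg} treats the FKG property and
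Section~\ref{sec:eucl} the Euclidean case. Appendix~\ref{app:notation}
lists the notation.

\subsection{Notation}

The \emph{type} of a particle is its position together with its color,
an element of $E=D\times\{\tR,\tB\}$. Let $\bl$ be the product of
$\lambda$ and counting measure, and put $\Lambda=\bl(E)=2\lambda(D)$. We
write $x\sim y$ for compatible types. For a set or list $A$ of types,
$N(A)$ is the set of types compatible with some member of $A$.

A \emph{letter} is a type $x$ with a mark: $x^\tu$ for a waiting
particle, or $x^\tm$ for one that has left. A \emph{word} is a finite
list of letters, and juxtaposition denotes concatenation. For a word
$\gamma$, we write $|\gamma|$ for its length, $\gamma_1^i$ for its first
$i$ letters, and $\gamma^\tu$ for the list of types of its
$\tu$-letters. Densities on words refer to the product measure that uses
$\bl$ for each type and counting measure for each mark, with mass $1$ at
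the empty word $\emptyset$. Finally,
\[
  \rho(\gamma)=\Lambda+\mu|\gamma^\tu|.
\]

\section{The Matching Process on Compact Domains}\label{sec:compact}

The \emph{backward detailed process} $\hat\eta_t$ is defined by giving a
time stamp to each particle that has arrived by time $t$. A waiting
particle is stamped with its own arrival time, a matched particle with
the arrival time of its partner, and a particle that has abandoned with
the time at which it did so. List the corresponding letters by
increasing stamp. Then \emph{prune} the list: erase everything before
the first $\tu$-letter, or the whole list if there is no $\tu$-letter.
The resulting word is $\hat\eta_t$, and $\eta_t=\hat\eta_t^\tu$.

Thus $\hat\eta_t$ is a Markov jump process. From a word $\gamma$ it
makes the following jumps, each followed by pruning.
\begin{itemize}
\item \emph{Entry.} At rate $\bl(dy)$, for $y\notin N(\gamma^\tu)$,
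  append $y^\tu$.
\item \emph{Abandonment.} At rate $\mu$ for each letter $x^\tu$, delete
  that letter and append $x^\tm$.
\item \emph{Match.} At rate $\bl(dy)$, for $y\in N(\gamma^\tu)$, find
  the first letter $x^\tu$ with $x\sim y$, overwrite it with $y^\tm$,
  and append $x^\tm$.
\end{itemize}
Denote this rate kernel by $J$. Its total mass at $\gamma$ is
$\rho(\gamma)$.

\begin{definition}
  A word is \emph{valid} if it does not begin with an $\tm$-letter and
  none of its letters is compatible with an earlier $\tu$-letter.
\end{definition}

This restates Definition~2.2 of \cite{M}. Since $\sim$ is symmetric, the
$\tu$-letters of a valid word are pairwise incompatible, and all three
jumps preserve validity. We take the valid words as the state space. The
proof of the product form uses nothing about $\sim$ except symmetry and
measurability, so it does not matter how distance exactly $1$ is
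treated.

\subsection{Existence and Uniqueness of the Steady State}
\label{sec:unique}

Call a measure $\nu$ on valid words \emph{balanced} if
$\int\rho\,d\nu<\infty$ and the inflow $\nu J$ equals the outflow
$\rho\nu$. The following lemma is standard, and we include its proof for
completeness.

\begin{lemma}\label{lem:unique}
  The process $\hat\eta_t$ has exactly one stationary distribution, and
  every balanced measure is a multiple of it.
\end{lemma}

\begin{proof}
  Let the arrivals run over all of $\R$. The number of particles,
  matched or not, that have arrived and whose patience has not expired
  at a given time is Poisson with mean $\Lambda/\mu$. By ergodicity it
  vanishes at arbitrarily early times. Runs started from $\emptyset$ at
  such times are consistent, and define a stationary process.

  Now start from any stationary distribution $\alpha$. The initial
  particles eventually expire, so under $\alpha$ the variable
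  $|\gamma^\tu|$ is stochastically dominated by the same Poisson law.
  Hence $\int\rho\,d\alpha<\infty$. Equating the mean numbers of jumps
  into and out of a set in unit time shows that $\alpha$ is balanced.

  The jump chain $P=J/\rho$ reaches $\emptyset$ from every word with
  positive probability, by successive abandonments. So a finite
  $P$-invariant measure with no mass at $\emptyset$ is zero. In
  particular $\alpha(\{\emptyset\})>0$. Given a balanced $\nu$, choose
  $c$ so that $\sigma=\rho\nu-c\rho\alpha$ has no mass at $\emptyset$.
  Then $|\sigma|=|\sigma P|\le|\sigma|P$, with equality because the
  total masses agree. Hence $|\sigma|=0$, that is, $\nu=c\alpha$.
\end{proof}

\subsection{The Product Form of the Steady State}\label{sec:product}

\begin{theorem}[{\cite[Theorem~2.3]{M}}]\label{thm:main}
  The stationary distribution of the backward detailed process has
  density
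  \[
    \hat\pi(\gamma)=K\,\1(\gamma\text{ is valid})\,\hat\Pi(\gamma),
    \qquad
    \hat\Pi(\gamma)=\prod_{i=1}^{|\gamma|}\frac1{\rho(\gamma_1^i)},
  \]
  where $K=\hat\pi(\emptyset)>0$ is the normalizing constant.
\end{theorem}

In \cite{M} the product is printed as starting at $i=0$. That factor is
the constant $1/\Lambda$, and omitting it gives the stated normalization
$\hat\pi(\emptyset)=K$.

\begin{proof}
  Let $\nu$ have density $\hat\Pi$ on the valid words. By
  Lemma~\ref{lem:unique}, it suffices to show that $\nu$ is balanced.

  \smallskip\noindent\emph{Step 1: summing out the $\tm$-letters.}
  Let $x_1,\dots,x_n$ be pairwise incompatible. The valid words with
  $\gamma^\tu=(x_1,\dots,x_n)$ arise by placing after each $x_i^\tu$ any
  number of $\tm$-letters with types outside $N(x_1^i)$. Their total
  weight is
  \begin{equation}\label{eq:marginal}
    \prod_{i=1}^n\sum_{l\ge0}
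    \frac{\bigl(\Lambda-\bl(N(x_1^i))\bigr)^l}{(\Lambda+i\mu)^{l+1}}
    =\prod_{i=1}^n\frac1{\bl(N(x_1^i))+i\mu}.
  \end{equation}
  Therefore $\nu(|\gamma^\tu|=n)\le(\Lambda/\mu)^n/n!$, and
  $\int\rho\,d\nu<\infty$.

  Call a valid word an \emph{$x$-block} if its only $\tu$-letter is
  $x^\tu$. A letter $x^\tu$ at the head of any word leaves at rate
  $\bl(N(x))+\mu$. So \eqref{eq:marginal} with $n=1$ says that
  \begin{equation}\label{eq:block}
    (\text{total weight of the $x$-blocks})\times
    (\text{rate at which a leading $x^\tu$ leaves})=1.
  \end{equation}

  \smallskip\noindent\emph{Step 2: reduction to one equation.}
  A jump only rearranges and re-marks the types involved, and discards
  some of them. By Tonelli's theorem, the density of $\nu J$ at a word
  is therefore the sum of weight times rate over its predecessors, with
  the discarded types integrated out. If an arriving type $y$ stays in
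  the word, its rate $\bl(dy)$ becomes part of the reference measure and
  counts as $1$.

  The outflow at $\emptyset$ is $\Lambda$. The predecessors of
  $\emptyset$ are the blocks, so by \eqref{eq:block} the inflow is
  $\int\bl(dx)=\Lambda$ as well. At a valid word $\gamma x^\tu$ or
  $\gamma x^\tm$, the outflow is $\hat\Pi(\gamma)$, because $\rho$
  cancels the last factor of the product. The word $\gamma x^\tu$ is
  reached only by an entry from $\gamma$, so its inflow is also
  $\hat\Pi(\gamma)$. It remains to show that the inflow at a valid word
  $\gamma x^\tm$ is $\hat\Pi(\gamma)$.

  \smallskip\noindent\emph{Step 3: the inflow at $\gamma x^\tm$.}
  Let $y_1,\dots,y_n$ be the letters of $\gamma$; validity forces
  $n\ge1$. Give them ages $a_1>\dots>a_n>0$. Then
  \begin{equation}\label{eq:ages}
    \hat\Pi(\gamma)=\int_{a_1>\dots>a_n>0}h(a)\,da,\qquad
    h(a)=\exp\Bigl(-\Lambda a_1-\mu\sum_{i:\ y_i\text{ has mark }\tu}
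    a_i\Bigr).
  \end{equation}
  Indeed, with $a_{n+1}=0$, the exponent equals
  $-\sum_i\rho(\gamma_1^i)(a_i-a_{i+1})$, and the gaps $a_i-a_{i+1}$
  range freely over $(0,\infty)$. The same formula applies to every
  non-empty word.

  Let $k$ be the last index with $y_k\sim x$, and put $k=1$ if there is
  none. As $\gamma x^\tm$ is valid, $x$ is compatible with no
  $\tu$-letter of $\gamma$, and in particular not with $y_1$. So $k\ge2$
  exactly when $\gamma$ contains a letter compatible with $x$.

  A jump into $\gamma x^\tm$ is the departure of a letter $x^\tu$. That
  letter either abandoned from a place other than the first, or was
  matched at a place other than the first, or headed the word. In each
  case the predecessor is valid if and only if no letter after $x^\tu$
  is compatible with $x$. This leaves the following predecessors.
  \begin{enumerate}
  \item[(a)] The word $\gamma$ with $x^\tu$ inserted anywhere after
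    $y_k$, from which $x$ abandons at rate $\mu$. Inserting $x^\tu$ with
    age $s$ multiplies $h$ by $e^{-\mu s}$, and the permitted places
    together correspond to $0<s<a_k$. The contribution is
    \[
      \int h(a)\int_0^{a_k}\mu e^{-\mu s}\,ds\,da.
    \]
  \item[(b)] Only if $k\ge2$: the word $\gamma$ with $y_k$ replaced by
    $x^\tu$, in which a particle of the type of $y_k$ arrives. It does
    choose $x$, because $\gamma$ is valid and so $y_k$ is compatible
    with no earlier $\tu$-letter. The replacement turns the $k$-th mark
    from $\tm$ into $\tu$, so the contribution is
    $\int h(a)e^{-\mu a_k}\,da$.
  \item[(c)] Only if $k=1$: the words $\beta\gamma$, where $\beta$ is an
    $x$-block, from which $x$ leaves in either way and the block is
    pruned. Since $a_1$ is the sum of all the gaps,
    \[
      \hat\Pi(\beta\gamma)
      =\hat\Pi(\beta)\prod_{i=1}^n\frac1{\rho(\gamma_1^i)+\mu}
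      =\hat\Pi(\beta)\int h(a)e^{-\mu a_1}\,da.
    \]
    By \eqref{eq:block}, the contribution is again
    $\int h(a)e^{-\mu a_k}\,da$.
  \end{enumerate}
  Exactly one of (b) and (c) occurs. The inflow is therefore
  \[
    \int h(a)\Bigl(\int_0^{a_k}\mu e^{-\mu s}\,ds+e^{-\mu a_k}\Bigr)da
    =\int h(a)\,da=\hat\Pi(\gamma).\qedhere
  \]
\end{proof}

\begin{corollary}[{\cite[Corollary~2.4]{M}}]\label{cor:plain}
  The steady state of $\eta_t$ is carried by the lists of pairwise
  incompatible types. On these, its density with respect to
  $\bigoplus_n\bl^{\otimes n}$ is
  \[
    \pi(x_1,\dots,x_n)=K\prod_{i=1}^n\frac1{\bl(N(x_1^i))+i\mu}.
  \]
\end{corollary}

\begin{proof}
  Combine Theorem~\ref{thm:main} with \eqref{eq:marginal}.
\end{proof}

\subsection{The FKG Lattice Property}\label{sec:fkg}

We now forget the order of the particles. For a finite set
$\xi\subset E$, let $f(\xi)=\bl(N(\xi))+\mu|\xi|$. By
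Corollary~\ref{cor:plain}, the unordered steady state has Janossy
density
\[
  \tilde\pi(\xi)=K\,\1(\xi\cap N(\xi)=\emptyset)\,\tilde\Pi(\xi),
  \qquad
  \tilde\Pi(\xi)=\sum_{(x_1,\dots,x_n)}\prod_{i=1}^n
  \frac1{f(\{x_1,\dots,x_i\})},
\]
where the sum runs over the orderings of $\xi$. Sorting the orderings by
their last element gives
\begin{equation}\label{eq:rec}
  f(\xi)\tilde\Pi(\xi)=\sum_{x\in\xi}\tilde\Pi(\xi\setminus x),
  \qquad \tilde\Pi(\emptyset)=1.
\end{equation}
Also $N(A\cup B)=N(A)\cup N(B)$ and $N(A\cap B)\subset N(A)\cap N(B)$,
so $f$ is submodular:
\begin{equation}\label{eq:submod}
  f(A\cup B)+f(A\cap B)\le f(A)+f(B).
\end{equation}

\begin{theorem}[{cf.\ \cite[Theorem~2.9]{M}}]\label{thm:fkg}
  For all finite $A,B\subset E$,
  \[
    \tilde\Pi(A\cup B)\,\tilde\Pi(A\cap B)\ge\tilde\Pi(A)\,\tilde\Pi(B).
  \]
\end{theorem}

The proof uses only \eqref{eq:rec} and \eqref{eq:submod}, and is given
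in Appendix~\ref{app:fkg}. To pass to the two-color lattice, write
$\xi^\tR$ and $\xi^\tB$ for the red and blue parts of $\xi$, and set
\[
  \xi\vee\zeta=(\xi^\tR\cup\zeta^\tR)\cup(\xi^\tB\cap\zeta^\tB),\qquad
  \xi\wedge\zeta=(\xi^\tR\cap\zeta^\tR)\cup(\xi^\tB\cup\zeta^\tB).
\]

\begin{corollary}[{\cite[Corollary~2.10]{M}}]
  For all finite $\xi,\zeta\subset E$, we have
  $\tilde\Pi(\xi\vee\zeta)\tilde\Pi(\xi\wedge\zeta)\ge
  \tilde\Pi(\xi)\tilde\Pi(\zeta)$. The same inequality holds for
  $\tilde\pi$.
\end{corollary}

\begin{proof}
  The sets $N(\xi^\tR)$ and $N(\xi^\tB)$ are disjoint, so
  $f(\xi)=f(\xi^\tR)+f(\xi^\tB)$. Hence
  $\tilde\Pi(\xi^\tR)\tilde\Pi(\xi^\tB)$ solves \eqref{eq:rec}, and must
  equal $\tilde\Pi(\xi)$. Now apply Theorem~\ref{thm:fkg} to each color.
  For $\tilde\pi$, note that a red and a blue point of $\xi\vee\zeta$,
  or of $\xi\wedge\zeta$, lie together in $\xi$ or together in $\zeta$.
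  So neither operation creates a compatible pair.
\end{proof}

This is the lattice condition from which \cite{M} derives positive
association, by the continuum FKG inequality of \cite{CCK}.

\section{The Matching Process on Euclidean Domains}\label{sec:eucl}

Let $D=\R^d$ with Lebesgue measure, and let $v$ be the volume of the
unit ball. The arrivals form a Poisson process $\Phi$ of intensity $2$
on $\R^d\times\R$. A point $(p,b)$ records a position and a birth time,
and is marked with a color and a patience.

The FIFM rule allows at most one evolution from a given initial state.
Indeed, if two evolutions treat an arrival differently, then just before
it they differ on a particle within distance $1$. So they treated an
earlier arrival within distance $2$ differently. Iterating gives an
infinite chain of arrivals with decreasing birth times and steps of
length at most $2$. But in a time interval of length $t$, the expected
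number of such chains with $n$ steps that start in a fixed ball is
$O\bigl((2^{d+1}vt)^n/n!\bigr)$, which tends to $0$. (In \cite{M}, such
chains are excluded by percolation.)

\subsection{The Effect of One Extra Particle}

For a bounded Borel set $W\subset\R^d\times\R$, let $\eta^W$ be the
process obtained by feeding the finitely many arrivals in $W$ to an
empty system. Put $Q_r=\{|p|\le r\}\times[-r,r]$. Two processes
\emph{agree in $Q_r$} if, at all times $|t|\le r$, they contain the same
particles with $|p|\le r$.

\begin{lemma}\label{lem:one}
  Add to the input of $\eta^W$ one particle at $(p,b)$, of either color
  and with an independent exponential patience. The probability that the
  new process disagrees with $\eta^W$ in $Q_r$ is at most
  \[
    g_r(p,b)=e^{-\mu(|b|-r)/2}\,\theta^{(|p|-r-1)/4},
    \qquad \theta=\frac{v}{v+\mu}.
  \]
\end{lemma}

\begin{proof}
  The processes coincide before time $b$. At time $b$ they come to
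  differ by a single particle $y$, within distance $1$ of $p$. A later
  arrival is treated alike in both, unless the system containing $y$
  matches it with $y$. In that case the other system either admits the
  arrival or matches it with another particle. The systems then again
  differ by a single particle, within distance $2$ of $y$. We say that
  the discrepancy has moved, and call the new one $y$. When the patience
  of the current $y$ expires, the processes merge for good.

  Given the past arrivals and expirations, the discrepancy expires at
  rate $\mu$ and moves at rate at most $v$. So it lasts for time $s$
  with probability $e^{-\mu s}$, and makes $j$ or more moves with
  probability at most $\theta^j$. To visit $Q_r$, it must last for time
  at least $|b|-r$ and make at least $(|p|-r-1)/2$ moves. Take the
  geometric mean of the two bounds.
\end{proof}

\subsection{Coupling from the Past}

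\begin{theorem}[{\cite[Section~3]{M}}]
  Almost surely, for every integer $T$, there is a unique FIFM process
  $\eta^T$ on $\R^d$ driven by $\Phi$ and started empty at time $-T$.
  Moreover, there is a process $\eta$ such that, for every $r$, the
  processes $\eta^T$ and $\eta$ agree in $Q_r$ for all large $T$. The
  process $\eta$ obeys the FIFM rule and commutes with time shifts of
  $\Phi$, so it is a stationary regime.
\end{theorem}

\begin{proof}
  We use the Mecke formula \cite[Chapter~4]{LP}: for a Poisson process
  $\Phi$ with intensity measure $\kappa$ and a measurable $H\ge0$,
  \[
    \mathrm{E}\sum_{z\in\Phi}H(z,\Phi\setminus z)
    =\int\mathrm{E}\,H(z,\Phi)\,\kappa(dz).
  \]
  Let $W\subset W'$ be bounded. Pass from $\eta^W$ to $\eta^{W'}$ by
  adding the arrivals in $W'\setminus W$ one at a time, in order of
  birth. A disagreement in $Q_r$ requires one of these additions to
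  cause a change there. The Mecke formula and Lemma~\ref{lem:one},
  applied to the windows $W\cup(W'\cap\{\text{time}<b\})$, give
  \begin{equation}\label{eq:cauchy}
    \mathrm{P}\bigl(\eta^W\text{ and }\eta^{W'}
    \text{ disagree in }Q_r\bigr)\le2\int_{W'\setminus W}g_r.
  \end{equation}
  As $g_r$ is integrable, the Borel--Cantelli lemma shows that
  $\eta^{Q_n}$ is eventually constant in each $Q_r$ as $n\to\infty$.
  Call the limit $\eta$. The windows $Q_n\cap\{b\ge-T\}$ yield a limit
  $\eta^T$ in the same way. The FIFM rule has finite range, so these
  limits obey it. Uniqueness of $\eta^T$ was shown above.

  By \eqref{eq:cauchy}, $\eta^T$ and $\eta$ disagree in $Q_r$ with
  probability at most $2\int_{\{b<-T\}}g_r$. This is summable in $T$,
  which proves the convergence. Finally, let $Q_n'$ be the translate of
  $Q_n$ by a fixed time. Comparing both windows with $Q_n\cap Q_n'$ in
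  \eqref{eq:cauchy} shows that $\eta^{Q_n'}$ has almost surely the same
  limit as $\eta^{Q_n}$. Hence $\eta$ commutes with that shift.
\end{proof}

\section{Conclusion and Future Work}

The product form of the detailed process comes down to the fact that an
exponential patience either expires before a given age or does not. The
argument applies to any symmetric measurable compatibility relation on a
finite measure space. The FKG property needs only the submodularity of
the total departure rate, and the Euclidean construction needs only the
fate of one discrepancy.

We have not revisited the monotonicity in boundary conditions of
\cite[Section~2.4]{M}. Nor do we address the questions raised in
\cite{M} about the resulting infinite-volume measures and about symmetry
breaking. The estimate \eqref{eq:cauchy}, which is uniform in the
window, may be useful for these.

\appendix

\section{Proof of Theorem \ref{thm:fkg}}\label{app:fkg}

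Suppose the inequality fails, and choose a failing pair $(A,B)$ with
$|A|+|B|$ smallest. Put $U=A\cup B$ and $I=A\cap B$, and note that
$U\ne\emptyset$. For $x\in U$ and $S\subset U$, let
\[
  r_x(S)=\tilde\Pi(S\setminus x)/\tilde\Pi(S)>0,
\]
so that $r_x(S)=1$ when $x\notin S$. By \eqref{eq:rec},
\begin{equation}\label{eq:sum}
  \sum_{x\in U}r_x(S)=f(S)+|U\setminus S|.
\end{equation}

Fix $x\in U$. The inequality holds for $(A\setminus x,B\setminus x)$ and
fails for $(A,B)$. Dividing one by the other gives
\begin{equation}\label{eq:first}
  r_x(U)r_x(I)-r_x(A)r_x(B)>0.
\end{equation}
We also have
\begin{equation}\label{eq:second}
  \bigl(r_x(I)-r_x(A)\bigr)\bigl(r_x(I)-r_x(B)\bigr)\ge0.
\end{equation}
Indeed, if $x\notin I$, one of the factors is $1-1$. If $x\in I$, the
inequality for the smaller pair $(A\setminus x,I)$ reads
$\tilde\Pi(A)\tilde\Pi(I\setminus x)\ge
\tilde\Pi(A\setminus x)\tilde\Pi(I)$. This says $r_x(I)\ge r_x(A)$, and
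likewise $r_x(I)\ge r_x(B)$.

Adding \eqref{eq:first} and \eqref{eq:second} and dividing by $r_x(I)$,
we get
\[
  r_x(U)+r_x(I)>r_x(A)+r_x(B).
\]
Sum over $x\in U$, using \eqref{eq:sum} and
$|U\setminus I|=|U\setminus A|+|U\setminus B|$. The result is
$f(U)+f(I)>f(A)+f(B)$, which contradicts \eqref{eq:submod}.\qed

\section{Table of Notation}\label{app:notation}

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|}\hline
  $E$, $\bl$, $\Lambda$ & Types, arrival measure, total arrival rate\\
  $\mu$ & Abandonment rate of one particle\\
  $x\sim y$, $N(A)$ & Compatibility; types compatible with a member of $A$\\
  $x^\tu$, $x^\tm$ & Letters of a waiting and of a departed particle\\
  $\eta_t$, $\hat\eta_t$ & Waiting list; backward detailed process\\
  $J$, $\rho$ & Rate kernel of $\hat\eta_t$; its total rate\\
  $\hat\pi$, $\pi$, $\tilde\pi$ & Detailed, ordered and unordered densities\\
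  $f(\xi)$ & Total departure rate $\bl(N(\xi))+\mu|\xi|$\\
  $\eta^W$, $Q_r$ & Process fed by the arrivals in $W$; space-time cylinder\\
  \hline
\end{tabular}
\end{center}

\end{document}
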